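# Optimal Robust Bayesian Inference in Polynomial Time for Arbitrary Designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a robust posterior can be both minimax optimal and provably computable, for every smooth, strongly concave log-likelihood and every Gaussian prior. The observations are independent but need not be identically distributed. They may have any dimension, their scores need only two moments, and the design is arbitrary. Our posterior is the ordinary posterior of a reweighted sample, with weights found by semidefinite programming. We prove that (a) if $\mathcal O$ randomly located observations out of $N$ are replaced by an adversary, it contracts in truncated prediction loss at the optimal squared rate $(d+\mathcal O)/N$, where $d\le N^{1-\alpha}$ is the effective dimension and $\mathcal O$ is unknown; (b) on clean data it equals the standard posterior with high probability, so it inherits every Bernstein–von Mises theorem; (c) in regular designs, a variant remains first-order efficient under $o(d)$ outliers. We also confirm a conjecture of Minsker and Yao on the classical median of means posterior.

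## 1 Introduction.

A robust replacement for the posterior distribution should resist corrupted data as well as any estimator can, should lose nothing when the data are clean, and should be computable. Minsker and Yao (2022) pursued these goals by replacing the log-likelihood with a median of means (MOM) proxy and then sampling. They proved contraction under contamination and a Bernstein–von Mises (BvM) theorem without it.

Their theory covers i.i.d. data and a compact parameter set of fixed dimension. Their contraction theorem allows $\mathcal O=o(\sqrt N)$ outliers and gives a squared radius larger than $\sqrt n\,\mathcal O/N$, where $n\gg\sqrt N$ is the block size. The posterior need not be log-concave, and no bound on the cost of sampling is given. They ask for extensions beyond i.i.d. parametric models and single out compactness as restrictive. We remove these limitations for strongly concave log-likelihoods.

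The framework is as follows. Let $\tilde X_1,\dots,\tilde X_N$ be independent, with $N\ge2$. A uniformly random set $S\subset\{1,\dots,N\}$ of size $\mathcal O$ is drawn. An adversary who sees $S$ and the whole sample replaces the observations in $S$ by arbitrary values, and we observe the result $X_1,\dots,X_N$.

Let $\ell_i(\theta,x)$, $\theta\in\mathbb R^p$, be the negative log-likelihood of observation $i$, possibly misspecified. The prior is $\mathcal N(0,K^{-1})$ with $K\succ0$. Write $\|x\|_A^2=x^TAx$, and let $\|\cdot\|$ be the Euclidean or operator norm. For $\omega\in[0,1]^N$, define
$$
F_\omega(\theta)=\tfrac12\|\theta\|_K^2+\sum_{i=1}^N\omega_i\,\ell_i(\theta,X_i),\qquad \Pi_\omega(d\theta)\propto e^{-F_\omega(\theta)}\,d\theta .
$$
The choice $\omega=\mathbf 1$ gives the standard posterior $\Pi_N$.

The *design* is a list of known matrices $H_i\succeq0$ with $\kappa H_i\preceq\nabla^2\ell_i\preceq H_i$. For example, $H_i=A_i^TA_i$ and $\kappa=1$ in the linear model $\tilde X_i=A_i\theta_0+\text{noise}$. Set
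$$
H=K+\sum_iH_i,\qquad d=\max\Big(1,\ \operatorname{tr}\Big(H^{-1}\sum_iH_i\Big)\Big),\qquad \varrho=\max_i\|H^{-1/2}H_iH^{-1/2}\| .
$$
Here $d\le p$ is the effective dimension and $\varrho$ is the largest leverage. The number $\Lambda=\|K^{-1/2}HK^{-1/2}\|$ will affect only the running time, and only through its logarithm.

Three lines of earlier work are relevant.

*Robust posteriors.* The $\rho$-posterior of Baraud and Birgé (2020) and the test-based posteriors of Baraud (2024) have strong contraction guarantees in great generality. No polynomial-time sampler is known for them; see Khribch and Alquier (2026) for variational approximations. Generalized and coarsened posteriors (Bissiri et al., 2016; Miller and Dunson, 2019) and robust conjugate Gaussian processes (Altamirano et al., 2024; Rooijakkers et al., 2025) are practical, but are not known to attain dimension-free minimax rates.

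*Polynomial-time robust estimation.* For i.i.d. mean estimation, optimal rates are attainable in polynomial time (Diakonikolas et al., 2016, 2020; Hopkins, 2020; Depersin and Lecué, 2022; Oliveira et al., 2026). Robust gradient descent carries these methods over to risk minimization (Diakonikolas et al., 2019; Prasad et al., 2020). Those analyses use identically distributed gradients with controlled covariance along the whole path. In regression this amounts to moment conditions on the covariates.

*Arbitrary designs.* The closest work is that of Chen et al. (2021), who study scalar linear regression with randomly located outliers. Their mean squared error contains terms of order up to $R^2/\sqrt N$, where $R$ bounds the regression function. Diakonikolas et al. (2021) remove the dependence on $R$ in the noiseless case, using $\tilde O(p^3)$ observations.

To our knowledge, no polynomial-time estimator, Bayesian or not, was known to attain the rate $(d+\mathcal O)/N$ for arbitrary designs with vector observations.

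### 1.1 Proposed approach.

We keep the likelihood and change the weights. Choose a confidence parameter $t\ge1$ and a base level $k_0\ge d+t$. Let $\varepsilon=(\kappa/36)^2$, and let $C_1$ be a large absolute constant. For $j=0,\dots,J=\lceil\log_2N\rceil$, put
$$
k_j=2^jk_0,\qquad t_j=t+k_j/d,\qquad \tau_j=\frac{\varepsilon}{64\,t_j},\qquad r_j=\frac{C_1\sqrt{k_j}}{\kappa}.
$$
For $\lambda\in[0,1]^N$, write $H_\lambda=K+\sum_i\lambda_iH_i$.

**Step 1: cap the leverage.** Let $\lambda^{(0)}=\mathbf 1$. For $j\ge1$, start from $\lambda=\lambda^{(j-1)}$. While some $i$ violates $\lambda_iH_i\preceq\tau_jH_\lambda$, halve $\lambda_i$. Call the result $\lambda^{(j)}$. This step does not use the data.

**Step 2: filter the scores.** This step has parameters $(\lambda,k,\varepsilon,r)$. Change coordinates so that $H_\lambda=I$, and put $f_i=\lambda_i\ell_i(\cdot,X_i)$ and $M_i=\lambda_iH_i$. Define
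$$
\mathcal W=\Big\{w\in[0,1]^N:\ \sum_i(1-w_i)\le65k,\ \ \sum_i(1-w_i)M_i\preceq\varepsilon I\Big\},\qquad \mathcal V=\{V\succeq0:\operatorname{tr}V\le1\}.
$$
Let $h$ be Huber's function: $h(x)=\sqrt k\,x^2/2$ for $|x|\le k^{-1/2}$, and $h(x)=|x|-1/(2\sqrt k)$ otherwise. Set
$$
\Psi_{\theta,R}(w)=\inf_{z_1,\dots,z_N\in\mathbb R^p}\Big\{\max_{V\in\mathcal V}\sum_iw_i\,h\big(\|\nabla f_i(\theta)-M_i^{1/2}z_i\|_V\big)+\frac{\sqrt\varepsilon}{R}\sum_iw_i\|z_i\|^2\Big\}. \tag{1}
$$
Start from $\theta=0$ and $R=r\sqrt\Lambda$, and repeat the following.

- Find $w\in\mathcal W$ that minimizes $\Psi_{\theta,R}$ up to an additive error $\sqrt k$.
- If $R=r$, return $w$.
- Otherwise replace $\theta$ by $\theta-\nabla F_{\lambda w}(\theta)$ and $R$ by $\max(r,(1-\kappa/8)R)$. Here $\lambda w$ is the entrywise product.

**Step 3: select a level.** For $j\ge1$, let $w^{(j)}$ be the output of Step 2 with parameters $(\lambda^{(j)},k_j,\varepsilon,r_j)$, and let $w^{(0)}=\mathbf 1$. Let $\hat\theta_j$ minimize $F_{\lambda^{(j)}w^{(j)}}$. Following Lepski (1991), define
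$$
\hat\jmath=\min\big\{j\ge0:\ \|\hat\theta_j-\hat\theta_l\|_{H_{\lambda^{(l)}}}\le2r_l\ \text{ for all }j<l\le J\big\},\qquad \widehat\Pi_N=\Pi_{\lambda^{(\hat\jmath)}w^{(\hat\jmath)}} .
$$

**Remark 1.** Step 1 adapts the reweighting of Cohen et al. (2015) to matrix-valued observations. The matrix constraint in $\mathcal W$ is a relative-error form of the constraint of Chen et al. (2021).

The main new ingredient is the criterion (1). Away from the truth, clean gradients can have a very large empirical covariance, so a spectral filter would mistake them for outliers. The variables $z_i$ absorb the part of each gradient that is due to the error in $\theta$, and only the remainder is tested spectrally. The matrix constraint keeps the adversary from exploiting the $z_i$.

**Remark 2.** Minsker and Yao (2022, Remark 2) conjectured that their BvM theorem fails if their smooth proxy is replaced by the plain median of the block log-likelihood increments. The next result confirms this: that posterior need not even contract at rate $N^{-1/2}$.

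**Proposition 1.** *Let $X_1,\dots,X_N$ be i.i.d. $\mathcal N(\theta_0,I_2)$, split into $q$ blocks of size $n$, where $q\to\infty$ is odd and $q\log q=o(n)$. Fix $\theta'\ne\theta_0$, and let $\bar L_j(\theta)$ be the average of $\frac12\|X_i-\theta\|^2-\frac12\|X_i-\theta'\|^2$ over block $j$. Let $\pi$ be a compactly supported prior density, continuous and positive at $\theta_0$. Then for every $A>0$, the distribution with density proportional to $\pi(\theta)\exp(-N\operatorname{med}_j\bar L_j(\theta))$ gives mass $o_P(1)$ to the ball $\{\|\theta-\theta_0\|\le A/\sqrt N\}$.*

## 2 Main results.

We state the results first and list the two assumptions at the end of the section. The number $b$ is a bias term, defined in Assumption 2. In a well-specified model, $b=\|\theta_0\|_K$. The constants $c,C>0$ depend only on $\kappa$. Put
$$
k_*=k_0+b^2+\mathcal O+\frac{d\log d}{\log(N/\mathcal O)}, \tag{2}
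$$
where the last term is zero if $\mathcal O=0$. The procedure uses neither $\mathcal O$ nor $b$.

**Theorem 1.** *Let Assumptions 1 and 2 hold, and suppose that $\mathcal O\le cN$ and $k_*\le Nk_0$.*

1. *There is a nonrandom set $\mathcal E$ with $|\mathcal E|\le C(k_*+dt)$ such that, with probability at least $1-e^{-t}$, for all values of the outliers and all $u\ge0$,*
$$
\widehat\Pi_N\Big(\sum_{i\notin\mathcal E}\|\theta-\theta_0\|_{H_i}^2>C(k_*+u)\Big)\le e^{-u}.
$$
2. *If $\varrho\,(t+k_*/d)\le c$, then $\mathcal E=\emptyset$. If $\varrho\,\mathcal O\le c$, then $S$ may be chosen by the adversary, and the last term of (2) may be dropped.*
3. *The weights are computed from $O(\kappa^{-1}\log N\log(2\Lambda))$ semidefinite programs of size polynomial in $N$ and $p$. The distribution $\widehat\Pi_N$ is log-concave, with condition number at most $2/\kappa$ in known coordinates.*

By part 3, $\widehat\Pi_N$ can be sampled in polynomial time, for example by the Metropolis-adjusted Langevin algorithm (Dwivedi et al., 2019). In linear models it is Gaussian.

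Some exceptional set is unavoidable, since a direction seen only by corrupted observations cannot be estimated. It costs nothing in rate once the loss is truncated at the noise level.

**Corollary 1.** *In Theorem 1, let $t=5$ and $k_0=d+5$, and suppose that $d\le N^{1-\alpha}$ for some $\alpha\in(0,1)$. Then for every design, with probability at least $0.99$, for all $u\ge0$,*
$$
\widehat\Pi_N\Big(\frac1N\sum_{i=1}^N\min\big(1,\|\theta-\theta_0\|^2_{H_i}\big)>C\,\frac{d+b^2+\mathcal O+u}{\alpha N}\Big)\le e^{-u}.
$$

In a well-specified model, this loss dominates the average squared Hellinger distance.

The rate is optimal already for $\ell_i=\frac12\|x-\theta\|^2$ and i.i.d. data with covariance at most $I$. The term $d/N$ is the Gaussian minimax rate. For the term $\mathcal O/N$, put $\eta=\mathcal O/(2N)$ and compare the laws $\delta_0$ and $(1-\eta)\delta_0+\eta\,\delta_{\eta^{-1/2}e_1}$, whose means differ by $\sqrt\eta$. Under the first law, the adversary draws $B\sim\mathrm{Bin}(N,\eta)$ and moves $\min(B,\mathcal O)$ random points of $S$ to $\eta^{-1/2}e_1$. The result is within total variation $\mathbb P(B>\mathcal O)\le1/2$ of a clean sample from the second law.

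We turn to efficiency, first on clean data.

**Theorem 2.** *Let Assumptions 1 and 2 hold. If $\mathcal O=0$ and $k_0\ge b^2$, then*
$$
\mathbb P\big(\widehat\Pi_N=\Pi_N\big)\ge1-e^{-t}-d/k_0 .
$$

Let $t$ and $k_0/(d+b^2)$ tend to infinity, however slowly. Then every BvM theorem and every asymptotic coverage statement for $\Pi_N$ holds for $\widehat\Pi_N$. This includes parametric, semiparametric and nonparametric results.

When $d$ grows, efficiency also survives contamination. Let $\widetilde\Pi_N$ be the standard posterior of the unobserved clean sample, and let $g_i=\nabla\ell_i(\theta_0,\tilde X_i)$.

**Theorem 3.** *Consider a sequence of problems satisfying Assumptions 1 and 2 with $\kappa$ fixed, $d\to\infty$, $b^2=O(d)$ and $\max(1,\mathcal O)\le k=o(d)$. Let $\varepsilon\to0$ satisfy $\mathcal O/N+\varrho\log d=o(\varepsilon)$. Suppose that the vectors $\xi_i=H^{-1/2}(g_i-\mathbb Eg_i)$ satisfy the Lindeberg-type condition*
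$$
\sum_i\mathbb E\,\|\xi_i\|^2\,\mathbf 1\{\|\xi_i\|^2>1/\log d\}=o(d). \tag{3}
$$
*Let $w$ be the output of Step 2 with parameters $(\mathbf 1,k,\varepsilon,\varepsilon^{-1/4}\sqrt d)$. Then*
$$
\mathrm{KL}\big(\widetilde\Pi_N\,\|\,\Pi_w\big)=o_P(d),
$$
*and the means of $\Pi_w$ and $\widetilde\Pi_N$ differ by $o_P(\sqrt d)$ in the norm $\|\cdot\|_H$.*

Thus, whenever the clean posterior mean has error of order $\sqrt d$, the robust posterior mean has the same error up to a factor $1+o_P(1)$. The lower bound above shows that the range $\mathcal O=o(d)$ cannot be extended to $\mathcal O\gg d$ under two moments.

It remains to list the assumptions. All three theorems use both.

**Assumption 1.** Each $\ell_i(\cdot,x)$ is twice continuously differentiable. For known $H_i\succeq0$ and $\kappa\in(0,1]$, we have $\kappa H_i\preceq\nabla^2\ell_i(\theta,x)\preceq H_i$ for all $\theta$ and $x$.

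The matrices $H_i$ may have any ranks and sizes, and no relation among them is required.

**Assumption 2.** For the point $\theta_0\in\mathbb R^p$, the scores $g_i=\nabla\ell_i(\theta_0,\tilde X_i)$ satisfy $\operatorname{Cov}(g_i)\preceq H_i$ and $|\langle\mathbb Eg_i,v\rangle|\le\beta_i\|v\|_{H_i}$ for all $v$. We set $b^2=\|\theta_0\|_K^2+\sum_i\beta_i^2$.

In a well-specified regular model, this holds with $\beta_i=0$ by the information identity. The numbers $\beta_i$ allow for approximation error. Moments are needed only at $\theta_0$.

## 3 Examples and applications.

**Example 1 (heterogeneous vector measurements).** Let $\tilde X_i=A_i\theta_0+\zeta_i\in\mathbb R^{m_i}$, where the $A_i$ are arbitrary, $\mathbb E\zeta_i=0$ and $\operatorname{Cov}\zeta_i\preceq I$. The Gaussian likelihood satisfies both assumptions with $\kappa=1$. This covers multi-output regression, vectors with missing coordinates, and sites that each report a whole batch of responses.

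The contamination term $\mathcal O/N$ depends on neither $m_i$ nor $\|A_i\|$. For $A_i=I$ we have $\varrho\le1/N$. With a diffuse prior, parts 1 and 2 of Theorem 1 then recover the known sub-Gaussian rate $(p+t+\mathcal O)/N$ for the mean.

**Example 2 (Gaussian process regression).** Let $\tilde X_i=f_0(x_i)+\zeta_i\in\mathbb R^m$, with noise as above and arbitrary points $x_i\in[0,1]$. Suppose each coordinate of $f_0$ lies in a periodic Sobolev ball of order $s>1/2$. Put $n_s=N^{1/(2s+1)}$. Give the $j$th Fourier coefficient of each coordinate the prior $\mathcal N(0,n_s^{-1}j^{-2s})$, for $j\le N^{1/(2s-1)}$. Then $b^2\lesssim mn_s$.

The kernel matrix of each coordinate is a matrix of rank $\lceil n_s\rceil$ plus a positive semidefinite matrix of trace $O(n_s)$. Hence $d\lesssim mn_s$. If $mn_s\lesssim N^{1-\alpha}$, Corollary 1 gives the squared rate
$$
mN^{-2s/(2s+1)}+\mathcal O/N
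$$
for every configuration of the $x_i$. Treating the outputs separately would multiply the second term by $m$.

**Example 3 (generalized linear models).** Let $\ell_i(\theta,y)=\psi(a_i^T\theta)-y\,a_i^T\theta$, as in logistic or Poisson regression, and suppose that $|a_i^T\theta_0|\le B$. Outside $[-B,B]$, replace $\psi$ by its second-order Taylor polynomial at the nearer endpoint. Both assumptions then hold for arbitrary $a_i$, with $H_i=(\max\psi'')\,a_ia_i^T$ and $\kappa=\min\psi''/\max\psi''$.

## 4 Discussion.

For smooth, strongly concave log-likelihoods, reweighting the sample is enough to obtain optimal robustness, the usual Bayesian uncertainty quantification on clean data, and polynomial running time. Compactness, identical distributions and fixed dimension are not needed.

The results have four limitations.

- Unlike the theory of Minsker and Yao, ours does not cover non-concave log-likelihoods.
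- The matrices $H_i$ are trusted, so in regression the adversary cannot move the covariates. When leverage is high, the positions of the outliers must also be random. Some restriction of this kind is needed: Chen et al. (2021) give statistical obstructions, and solving a real linear system with a small fraction of worst-case errors is NP-hard even approximately (Guruswami and Raghavendra, 2009).
- The term $\mathcal O/N$ is optimal under two moments, but under Gaussian noise one would hope for $(\mathcal O/N)^2$. Chen et al. (2021) obtain this leading term, up to a logarithm, for scalar responses. We do not know whether it is attainable in polynomial time for vector observations and arbitrary designs.
- We have not optimized the constants, and we report no experiments.

## 5 Proofs.

The proofs rest on a deterministic analysis of Step 2 and on four lemmas given in Appendix A. In the coordinates where $H_\lambda=I$, write $M=\sum_iM_i$, so that $K+M=I$. By Assumption 1,
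$$
\tfrac\kappa2I\preceq\kappa(1-\varepsilon)I\preceq\nabla^2F_{\lambda w}\preceq I\qquad\text{for all }w\in\mathcal W, \tag{4}
$$
whatever the data.

### 5.1 Analysis of Step 2.

**Proposition 2.** *Let $\varepsilon\le(\kappa/36)^2$. Let $G$ be a set of uncorrupted indices whose indicator $w^*$ belongs to $\mathcal W$. Put*
$$
F^*=F_{\lambda w^*},\qquad \xi_i=\lambda_i(g_i-\mathbb Eg_i),\qquad Z=\max_{V\in\mathcal V}\sum_{i\in G}h(\|\xi_i\|_V).
$$
*Suppose that $r\ge b$ and*
$$
\|\nabla F^*(\theta_0)\|+2Z+66\sqrt k\le\kappa r/8. \tag{5}
$$
*Then the output $w$ of Step 2 satisfies*
$$
\|\nabla F_{\lambda w}(\theta_0)-\nabla F^*(\theta_0)\|\le2Z+66\sqrt k+10\sqrt\varepsilon\,r, \tag{6}
$$
*and the minimizer of $F_{\lambda w}$ is within distance $r$ of $\theta_0$.*

*Proof.* We show by induction that $\|\theta-\theta_0\|\le R$ at every iteration. At the start, $\|\theta_0\|^2\le\Lambda\|\theta_0\|_K^2\le\Lambda r^2$. Suppose the bound holds at some iteration, and write $\Psi=\Psi_{\theta,R}$.

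*The criterion is small at $w^*$.* Let $i\in G$. By Assumption 2, $\nabla f_i(\theta_0)=\xi_i+M_i^{1/2}y_i$ with $\|y_i\|\le\beta_i$. By Assumption 1, $\nabla f_i(\theta)-\nabla f_i(\theta_0)=B_i(\theta-\theta_0)$ with $0\preceq B_i\preceq M_i$. Hence $B_i=M_i^{1/2}T_iM_i^{1/2}$ with $\|T_i\|\le1$.

Take $z_i=y_i+T_iM_i^{1/2}(\theta-\theta_0)$ in (1). Then $\nabla f_i(\theta)-M_i^{1/2}z_i=\xi_i$, and
$$
\sum_{i\in G}\|z_i\|^2\le2b^2+2\|\theta-\theta_0\|_M^2\le4R^2 .
$$
Therefore $\Psi(w^*)\le Z+4\sqrt\varepsilon R$.

*The criterion controls the gradient.* For a unit vector $v$ and any $z_i$, the inequality $|x|\le h(x)+1/(2\sqrt k)$ and the AM–GM inequality give
$$
|\langle v,\nabla f_i(\theta)\rangle|\le h\big(\langle v,\nabla f_i(\theta)-M_i^{1/2}z_i\rangle\big)+\frac{\sqrt\varepsilon}R\|z_i\|^2+\frac1{2\sqrt k}+\frac{R}{4\sqrt\varepsilon}\|v\|^2_{M_i}.
$$
Let $w,w'\in\mathcal W$. Multiply by $(w_i-w_i')_+$ and sum over $i$. Bound this factor by $w_i$ in the first two terms and by $1-w_i'$ in the last two. Since $vv^T\in\mathcal V$, taking the infimum over the $z_i$ yields
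$$
\sum_i(w_i-w'_i)_+\,|\langle v,\nabla f_i(\theta)\rangle|\le\Psi(w)+\tfrac{65}2\sqrt k+\tfrac14\sqrt\varepsilon R .
$$
Now let $w$ be the vector chosen by the algorithm, so that $\Psi(w)\le\Psi(w^*)+\sqrt k$. Applying the last display to $(w,w^*)$ and to $(w^*,w)$ gives
$$
\|\nabla F_{\lambda w}(\theta)-\nabla F^*(\theta)\|\le2Z+66\sqrt k+9\sqrt\varepsilon R. \tag{7}
$$

*Contraction.* By (4), the map $x\mapsto x-\nabla F^*(x)$ is $(1-\kappa/2)$-Lipschitz. Using (5), (7) and $9\sqrt\varepsilon\le\kappa/4$, the distance from the next iterate to $\theta_0$ is at most
$$
(1-\kappa/2)R+\|\nabla F^*(\theta_0)\|+2Z+66\sqrt k+9\sqrt\varepsilon R\le(1-\kappa/8)R .
$$
This completes the induction.

At the last iteration $R=r$. The Hessian of $F_{\lambda w}-F^*$ lies between $-\varepsilon I$ and $\varepsilon I$, so (7) implies (6). By (5) and (6),
$$
\|\nabla F_{\lambda w}(\theta_0)\|\le\kappa r/8+10\kappa r/36\le\kappa r/2 .
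$$
The last claim now follows from (4). ∎

### 5.2 Proof of Theorem 1 and Corollary 1.

Let $j_*$ be the smallest $j\ge1$ with $k_j\ge k_*$. Then $j_*\le J$ and $k_{j_*}\le2k_*$. We first show that, with probability at least $1-e^{-t}$,
$$
\|\hat\theta_j-\theta_0\|_{H_{\lambda^{(j)}}}\le r_j\qquad\text{for all }j_*\le j\le J. \tag{8}
$$
Fix such a $j$, put $\lambda=\lambda^{(j)}$ and $k=k_j$, and use the coordinates where $H_\lambda=I$. By Step 1 and Lemma 1, $M_i\preceq\tau_jI$ and $\operatorname{tr}M\le d$.

*The outliers carry little curvature.* Take $c\le(\varepsilon/2e)^2$. If $\mathcal O\ge1$, Lemma 2 with $a=\varepsilon/2$ and $\mu=\mathcal O/N$ gives
$$
\mathbb P\Big(\Big\|\sum_{i\in S}M_i\Big\|\ge\frac\varepsilon2\Big)\le d\Big(\frac{2e\,\mathcal O}{\varepsilon N}\Big)^{32t_j}\le d\Big(\frac{\mathcal O}N\Big)^{16t_j}\le e^{-t_j}. \tag{9}
$$
The last step uses $t_j\ge k/d\ge\log d/\log(N/\mathcal O)$.

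*The clean scores are stable.* Since $\lambda$ is nonrandom, the vectors $\xi_i=\lambda_i(g_i-\mathbb Eg_i)$ are independent and centered, with $\sum_i\operatorname{Cov}\xi_i\preceq M$. Also $t_j\le2k$. Apply Lemma 3 with $s=t_j$. With probability at least $1-2e^{-t_j}$, there is a set $D$ with $|D|\le32t_j$ such that $G=(D\cup S)^c$ satisfies
$$
Z\le C_0\sqrt k,\qquad \Big\|\sum_{i\in G}\xi_i\Big\|\le C_0\sqrt k .
$$

On these two events $|D\cup S|\le65k$, and
$$
\sum_{i\in D\cup S}M_i\preceq(32t_j\tau_j+\varepsilon/2)I=\varepsilon I .
$$
So the indicator of $G$ belongs to $\mathcal W$. Since $K\preceq I$, we have $\|K\theta_0\|\le b$. By Cauchy–Schwarz, $\|\sum_{i\in G}\lambda_i\mathbb Eg_i\|\le b$. Since $b\le\sqrt k$, it follows that $\|\nabla F^*(\theta_0)\|\le(C_0+2)\sqrt k$.

Thus (5) holds with $r=r_j$ if $C_1\ge8(3C_0+68)$, and Proposition 2 gives the bound in (8). The total failure probability is at most
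$$
\sum_{j\ge1}3e^{-t_j}\le3e^{-t}\sum_{j\ge1}e^{-2^j}\le e^{-t}.
$$
The events used depend only on $S$ and the clean sample, so (8) holds for all values of the outliers.

*Part 1.* The matrices $H_{\lambda^{(j)}}$ decrease with $j$ and the radii $r_j$ increase. Hence, under (8), level $j_*$ passes the test in Step 3. So $\hat\jmath\le j_*$ and
$$
\|\hat\theta_{\hat\jmath}-\theta_0\|_{H_{\lambda^{(j_*)}}}\le3r_{j_*}.
$$
Let $\mathcal E=\{i:\lambda_i^{(j_*)}<1\}$. By Lemma 1, $|\mathcal E|\le2d/\tau_{j_*}\le C(dt+k_*)$. The matrix $\sum_{i\notin\mathcal E}H_i$ is dominated both by $H_{\lambda^{(j_*)}}$ and by $\widehat M=\sum_i\lambda_i^{(\hat\jmath)}H_i$. Therefore
$$
\Big(\sum_{i\notin\mathcal E}\|\theta-\theta_0\|_{H_i}^2\Big)^{1/2}\le\|\theta-\hat\theta_{\hat\jmath}\|_{\widehat M}+3r_{j_*}.
$$
Lemma 4, which holds at every level and for all data, finishes the proof.

*Part 2.* If $\varrho\le\tau_{j_*}$, no weight is halved up to level $j_*$, so $\mathcal E=\emptyset$.

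Next, $\|M_i\|\le\varrho$ at every level $j$. Indeed, either $\lambda^{(j)}=\mathbf 1$, or a halving has occurred and $\|M_i\|\le\tau_j<\varrho$. So $\varrho\,\mathcal O\le\varepsilon/2$ gives $\|\sum_{i\in S}M_i\|\le\varepsilon/2$ for every $S$ of size $\mathcal O$. This replaces (9), the only step that used the randomness of $S$ or the last term of (2).

*Part 3.* Put $L=k^{-1/2}$. Then
$$
h(x)=\min_{u\ge L}\big\{x^2/(2u)+(u-L)/2\big\}.
$$
Insert this formula in (1), with one variable $u_i$ for each $i$. Exchange the maximum over $V$ and the minimum over the $u_i$ by Sion's theorem. Then substitute $\bar u_i=w_iu_i$, $\bar z_i=w_iz_i$ and $a_i=w_i\nabla f_i(\theta)-M_i^{1/2}\bar z_i$. Minimizing $\Psi_{\theta,R}$ becomes the problem of minimizing
$$
\frac12\Big\|\sum_i\frac{a_ia_i^T}{\bar u_i}\Big\|+\frac12\sum_i(\bar u_i-Lw_i)+\frac{\sqrt\varepsilon}R\sum_i\frac{\|\bar z_i\|^2}{w_i}
$$
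over $w\in\mathcal W$, $\bar u_i\ge Lw_i$ and $\bar z_i$, with $0/0=0$. By Schur complements, this is a semidefinite program.

Step 2 solves $O(\kappa^{-1}\log(2\Lambda))$ such programs at each level. Lemma 1 bounds the work in Step 1, and (4) gives the condition number. ∎

*Proof of Corollary 1.* The indices in $\mathcal E$ contribute at most $|\mathcal E|\le Ck_*$ to the truncated sum. It remains to bound the last term of (2). If $\mathcal O\le N^{1-\alpha/2}$, that term is at most $2d/\alpha$. Otherwise it is at most $N^{1-\alpha}\log N\le\mathcal O N^{-\alpha/2}\log N\le\mathcal O/\alpha$. ∎

### 5.3 Proof of Theorem 2.

Here $k_*\le2k_0$, so $j_*=1$. Use the coordinates where $H=I$. By Markov's inequality, $\|\sum_i(g_i-\mathbb Eg_i)\|^2\le k_0$ with probability at least $1-d/k_0$. In that case $\|\nabla F_{\mathbf 1}(\theta_0)\|\le3\sqrt{k_0}$, and (4) gives $\|\hat\theta_0-\theta_0\|_H\le r_0$. Together with (8), this shows that level $0$ passes the test in Step 3. ∎

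### 5.4 Proof of Theorem 3.

Use the coordinates where $H=I$. We first show that
$$
\tilde Z:=\max_{V\in\mathcal V}\sum_{i=1}^Nh(\|\xi_i\|_V)=o_P(\sqrt d).
$$
Write $\xi_i=\xi_i'+\xi_i''$, where $\xi_i'=\xi_i\mathbf 1\{\|\xi_i\|^2\le1/\log d\}$. One of the two summands is zero, so inequality (11) in the appendix gives
$$
\tilde Z\le\tfrac32\sqrt k\,\Big\|\sum_i\xi_i'\xi_i'^T\Big\|+3\sup_{\|v\|\le1}\sum_ih(\langle v,\xi_i''\rangle).
$$
By Lemma 2 with $\mu=1$ and $a=e^2$, the first term is $O_P(\sqrt k)$. By (10) and (3), the second has expectation $O(\sqrt k)+o(\sqrt d)$. This proves the claim.

Lemma 2 also shows that, for large $N$,
$$
\mathbb P\Big(\Big\|\sum_{i\in S}H_i\Big\|\ge\varepsilon\Big)\le de^{-\varepsilon/\varrho}\to0 .
$$
So we may assume that the indicator of $G=S^c$ lies in $\mathcal W$. Let $\tilde F$ be $F_{\mathbf 1}$ computed from the clean sample. Then $\|\nabla\tilde F(\theta_0)\|=O_P(\sqrt d)$, and
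$$
\|\nabla\tilde F(\theta_0)-\nabla F^*(\theta_0)\|=\Big\|\sum_{i\in S}g_i\Big\|\le\tilde Z+\tfrac12\sqrt k+\sqrt\varepsilon\,b=o_P(\sqrt d).
$$
Since $r/\sqrt d\to\infty$, Proposition 2 applies with probability tending to one. Since $\sqrt\varepsilon\,r=o(\sqrt d)$, (6) shows that $\Gamma=F_w-\tilde F$ satisfies $\|\nabla\Gamma(\theta_0)\|=o_P(\sqrt d)$.

The Hessian of $\Gamma$ lies between $-Q$ and $Q$, where
$$
Q=\sum_{i\notin S}(1-w_i)H_i+\sum_{i\in S}H_i .
$$
We have $Q\preceq2\varepsilon I$ and $Q\preceq M$. Hence $\|\nabla\Gamma(\theta)-\nabla\Gamma(\theta_0)\|^2\le2\varepsilon\|\theta-\theta_0\|_M^2$.

By (4) and Lemma 4 applied to the clean sample, $\int\|\theta-\theta_0\|_M^2\,d\widetilde\Pi_N=O_P(d)$. The log-Sobolev inequality for $\Pi_w$, recalled in Appendix A, now gives
$$
\mathrm{KL}(\widetilde\Pi_N\|\Pi_w)\le\kappa^{-1}\int\|\nabla\Gamma\|^2\,d\widetilde\Pi_N=o_P(d).
$$
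By the transport inequality, the squared distance between the two means is at most $4/\kappa$ times this divergence. ∎

## A Technical results.

**Lemma 1.** *Let $j\ge1$ and $\lambda=\lambda^{(j)}$. Up to level $j$, Step 1 halves each weight at most $\log_2(2\Lambda/\tau_j)$ times. Moreover,*
$$
\operatorname{tr}\Big(H_\lambda^{-1}\sum_i\lambda_iH_i\Big)\le d,\qquad \#\{i:\lambda_i<1\}\le2d/\tau_j .
$$

*Proof.* The leverage $\|H_\lambda^{-1/2}\lambda_iH_iH_\lambda^{-1/2}\|$ is at most $\lambda_i\Lambda$, which gives the first claim. The trace equals $p-\operatorname{tr}(H_\lambda^{-1}K)\le p-\operatorname{tr}(H^{-1}K)\le d$.

Just after the last halving of $\lambda_i$, its leverage exceeds $\tau_j/2$. Halving other weights can only increase it. The leverages sum to at most the trace, and the last claim follows. ∎

The next lemma is a matrix Chernoff bound with effective dimension, in the manner of Minsker (2017) and Tropp (2015, Chapter 7).

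**Lemma 2.** *Let $0\preceq M\preceq I$ with $\operatorname{tr}M\le d$. Let $Y$ be a sum of independent matrices $0\preceq Y_i\preceq\tau I$ with $\mathbb EY\preceq\mu M$. Then for $a\ge e\mu$,*
$$
\mathbb P(\|Y\|\ge a)\le d\,(e\mu/a)^{a/\tau}.
$$
*The same bound holds with $\mu=\mathcal O/N$ for $Y=\sum_{i\in S}M_i$, where $0\preceq M_i\preceq\tau I$ and $\sum_iM_i=M$.*

*Proof.* Put $s=\tau^{-1}\log(a/\mu)$. The trace bound of Tropp (2015, Lemmas 3.5.1 and 5.4.1) gives
$$
\mathbb E\operatorname{tr}e^{sY}\le\operatorname{tr}\exp\big(\tau^{-1}(e^{s\tau}-1)\mathbb EY\big)\le\operatorname{tr}e^{(a/\tau)M}.
$$
The same holds for sampling without replacement, which can only decrease $\mathbb E\operatorname{tr}e^{sY}$ (Gross and Nesme, 2010).

By convexity, $\operatorname{tr}(e^{(a/\tau)M}-I)\le(e^{a/\tau}-1)d$. Apply Markov's inequality to $\operatorname{tr}(e^{sY}-I)$. Since $sa\ge a/\tau$,
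$$
\mathbb P(\|Y\|\ge a)\le d\,\frac{e^{a/\tau}-1}{e^{sa}-1}\le d\,e^{a/\tau-sa}. \qquad ∎
$$

The third lemma is a stability statement. Versions for i.i.d. data, stated in terms of the empirical covariance, are due to Diakonikolas et al. (2020) and Oliveira et al. (2026). The Gaussian rounding in its proof follows Depersin and Lecué (2022). We use two concentration inequalities.

- **Convex distance** (Talagrand, 1995). Let $\xi$ have independent coordinates, and let $\mathcal A$ be a set. Define $d_T(x,\mathcal A)^2=\inf_\nu\sum_i\nu(y_i\ne x_i)^2$, where $\nu$ ranges over probability measures on $\mathcal A$. Then $\mathbb P(\xi\in\mathcal A)\,\mathbb P(d_T(\xi,\mathcal A)\ge x)\le e^{-x^2/4}$.
- **Suprema** (Klein and Rio, 2005). Let $U$ be a separable supremum of sums of independent centered terms bounded by $B$, each sum having variance at most $\sigma^2$. Then $U\le C'(\mathbb EU+\sigma\sqrt s+Bs)$ with probability at least $1-e^{-s}$, where $C'$ is an absolute constant.

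**Lemma 3.** *Let $\xi_1,\dots,\xi_N$ be independent and centered, with $\sum_i\operatorname{Cov}\xi_i\preceq I$ and $\sum_i\mathbb E\|\xi_i\|^2\le k$. Let $1\le s\le2k$. With probability at least $1-2e^{-s}$, there is a set $D$ with $|D|\le32s$ such that*
$$
\max_{V\in\mathcal V}\sum_{i\notin D}h(\|\xi_i\|_V)\le C_0\sqrt k,\qquad \max_{|S|\le k}\Big\|\sum_{i\notin D\cup S}\xi_i\Big\|\le C_0\sqrt k ,
$$
*where $C_0$ is an absolute constant.*

*Proof.* We start with two general inequalities. The function $h$ is $1$-Lipschitz, and $0\le h(x)\le\sqrt k\,x^2/2$. Let $\zeta_i$ be independent with $\sum_i\mathbb E\zeta_i\zeta_i^T\preceq I$. Symmetrization and contraction (Boucheron et al., 2013, Chapter 11) give
$$
\mathbb E\sup_{\|v\|\le1}\sum_ih(\langle v,\zeta_i\rangle)\le\frac{\sqrt k}2+2\Big(\sum_i\mathbb E\|\zeta_i\|^2\Big)^{1/2}. \tag{10}
$$

Next, let $V\in\mathcal V$ and $\gamma\sim\mathcal N(0,\frac\pi2V)$, so that $\|x\|_V=\mathbb E|\langle\gamma,x\rangle|$. By Jensen's inequality, $h(\|x\|_V)\le\mathbb Eh(\langle\gamma,x\rangle)$. Also $h(ax)\le(1+a^2)h(x)$ and $\mathbb E(1+\|\gamma\|^2)\le3$. Hence, for any vectors $x_i$,
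$$
\max_{V\in\mathcal V}\sum_ih(\|x_i\|_V)\le3\sup_{\|v\|\le1}\sum_ih(\langle v,x_i\rangle). \tag{11}
$$

*First bound.* Let
$$
\mathcal A=\Big\{y:\ \sup_{\|v\|\le1}\sum_ih(\langle v,y_i\rangle)\le5\sqrt k\Big\}.
$$
By (10) and Markov's inequality, $\mathbb P(\xi\in\mathcal A)\ge1/2$. So $d_T(\xi,\mathcal A)^2<8s$ with probability at least $1-2e^{-2s}\ge1-e^{-s}$.

On this event, choose $\nu$ on $\mathcal A$ with $\sum_i\nu(y_i\ne\xi_i)^2\le8s$. Let $D=\{i:\nu(y_i\ne\xi_i)>1/2\}$. Then $|D|\le32s$, and for $\|v\|\le1$,
$$
\sum_{i\notin D}h(\langle v,\xi_i\rangle)\le2\int\sum_ih(\langle v,y_i\rangle)\,\nu(dy)\le10\sqrt k .
$$
Now apply (11).

*Second bound.* Let $\phi(x)$ be $x$ clipped to $[-k^{-1/2},k^{-1/2}]$. Then $|x-\phi(x)|\le h(x)$. Since the $\xi_i$ are centered, $\sum_i|\mathbb E\phi(\langle v,\xi_i\rangle)|\le\sqrt k/2$ for $\|v\|\le1$. Put
$$
U=\sup_{\|v\|\le1}\sum_i\big(\phi(\langle v,\xi_i\rangle)-\mathbb E\phi(\langle v,\xi_i\rangle)\big).
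$$
Symmetrization and contraction give $\mathbb EU\le2\sqrt k$. The inequality for suprema, with $\sigma=1$ and $B=2k^{-1/2}$, gives $U\le8C'\sqrt k$ with probability at least $1-e^{-s}$. Finally, for $\|v\|\le1$ and $|S|\le k$,
$$
\sum_{i\notin D\cup S}\langle v,\xi_i\rangle\le\sum_{i=1}^N\phi(\langle v,\xi_i\rangle)+\frac{|D\cup S|}{\sqrt k}+\sum_{i\notin D}h(\langle v,\xi_i\rangle)\le(8C'+76)\sqrt k. \qquad ∎
$$

The last lemma uses standard facts (Bakry et al., 2014). Let $\Pi\propto e^{-F}$ with $\nabla^2F\succeq aI$.

- The covariance of $\Pi$ is at most $I/a$.
- A $1$-Lipschitz function exceeds its mean by $\sqrt{2u/a}$ with probability at most $e^{-u}$.
- The transport and log-Sobolev inequalities hold: $\frac a2W_2^2(\nu,\Pi)\le\mathrm{KL}(\nu\|\Pi)\le\frac1{2a}\int\|\nabla\log\frac{d\nu}{d\Pi}\|^2d\nu$.

**Lemma 4.** *Use the coordinates where $H_\lambda=I$, and suppose that $\operatorname{tr}M\le d$. Let $w\in\mathcal W$, and let $\hat\theta$ minimize $F_{\lambda w}$. Then for all $u\ge0$,*
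$$
\Pi_{\lambda w}\big(\|\theta-\hat\theta\|_M>C\sqrt{d+u}\big)\le e^{-u}.
$$

*Proof.* Let $\theta\sim\Pi_{\lambda w}$ have mean $\bar\theta$. By (4), $\mathbb E\|\theta-\bar\theta\|_M^2\le2d/\kappa$.

Put $f=\sum_iw_if_i$. Since $0\preceq\nabla^2f\preceq M\preceq I$, we have $\|\nabla f(x)-\nabla f(y)\|\le\|x-y\|_M$. Integration by parts gives $\mathbb E\nabla F_{\lambda w}(\theta)=0$. The gradient of the prior term is linear, so
$$
\|\nabla F_{\lambda w}(\bar\theta)\|=\|\nabla f(\bar\theta)-\mathbb E\nabla f(\theta)\|\le\sqrt{2d/\kappa}.
$$
Hence $\|\bar\theta-\hat\theta\|\le(2/\kappa)\sqrt{2d/\kappa}$. The map $\theta\mapsto\|\theta-\bar\theta\|_M$ is $1$-Lipschitz, and concentration completes the proof. ∎

## B Proof of Proposition 1.

Rotate so that $\theta_0-\theta'=ae_1$ with $a>0$. Let $Z_j$ be $\sqrt n$ times the mean of $X_i-\theta_0$ over block $j$. The $Z_j$ are i.i.d. $\mathcal N(0,I_2)$. For $\theta=\theta_0+u/\sqrt N$,
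$$
N\operatorname{med}_j\bar L_j(\theta)=\text{const}+\tfrac12\|u\|^2-\sqrt{Nq}\,\operatorname{med}_j\big(aZ_{j1}+\langle u,Z_j\rangle/\sqrt N\big).
$$

Let $\iota$ be the index of the median of $Z_{11},\dots,Z_{q1}$. Each spacing of $q$ uniform order statistics is below $x$ with probability at most $qx$, and the normal distribution function is $1$-Lipschitz. Therefore
$$
\mathbb P\Big(\min_{j\ne\iota}|Z_{j1}-Z_{\iota1}|\le x/q\Big)\le2x .
$$
On the other hand, $\max_j\|Z_j\|/\sqrt N=O_P(\sqrt{\log q/N})=o_P(1/q)$.

So with probability tending to one, the median is attained at $\iota$ for all $\|u\|\le2A$. On that ball the density of $u$ is proportional to
$$
\pi(\theta_0+u/\sqrt N)\exp\big(-\tfrac12\|u\|^2+\sqrt q\,\langle u,Z_\iota\rangle\big).
$$
Translate the ball $\{\|u\|\le A\}$ by $AZ_\iota/\|Z_\iota\|$. For large $N$, this multiplies the density by at least $\frac12\exp(A\sqrt q\,\|Z_\iota\|-2A^2)$. The original ball therefore has mass at most $2\exp(2A^2-A\sqrt q\,|Z_{\iota2}|)$.

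The index $\iota$ depends only on the first coordinates, so $Z_{\iota2}\sim\mathcal N(0,1)$. The bound thus tends to zero in probability. ∎
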